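\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GC}{\mathcal{G}}
\newcommand{\ppd}{\mathrm{ppd}}
\newcommand{\St}{\mathsf{St}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\tc}{\tilde\chi}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\tw}[1]{{}^#1\!}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Covering by two classes of $r$-elements]{Covering Finite Simple Groups by Two Conjugacy Classes of $r$-Elements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite quasisimple group of Lie type, of simply connected type.
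Guralnick and Tiep proved that $G\setminus Z(G)$ is covered by the product of two
regular semisimple classes whose element orders involve at most three primes.
We prove that one prime suffices, with exactly three exceptions: $SL_2(5)$,
$Sp_4(3)$ and $Sp_{12}(2)$. Unless $G$ is symplectic of rank one or of even rank,
the square of a single class of elements of prime order already covers
$G\setminus Z(G)$. It follows that every finite non-abelian simple group $S$ has,
for some prime $r$, two classes of $r$-elements whose product contains
$S\setminus\{1\}$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\GC$ be a simple simply connected algebraic group in characteristic $p$, and
let $F$ be a Steinberg endomorphism such that $G=\GC^F$ is quasisimple. Pairs of
classes whose product contains $G\setminus Z(G)$ are a basic tool in generation and
Waring problems, see \cite{MSW}, \cite{LST}, \cite{GM}. Guralnick and Tiep
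\cite[Theorem 1.1]{GT} found such a pair $x^G$, $y^G$ of regular semisimple classes
in which $x$ has prime order $r$ and $y$ is an $\{s_1,s_2\}$-element for primes
$s_1,s_2$. They need $s_1\neq s_2$ in types $B_{2n}$ and $C_{2n}$, and $r\neq s_1$
in all groups of large rank. We determine exactly when one can take $r=s_1=s_2$.

Recall that a \emph{primitive prime divisor} of $q^m-1$ is a prime modulo which
$q$ has order $m$. We write $\ppd(q,m)$ for any such prime. By Zsigmondy's theorem
it exists if $m\geq3$ and $(q,m)\neq(2,6)$.

\begin{thm}\label{main1}
{\sl Let $G=\GC^F$ be as above. There exist a prime $r\neq p$ and regular
semisimple $r$-elements $x,y\in G$ with $|x|=r$ and
$x^G\cdot y^G\supseteq G\setminus Z(G)$ if and only if
$$G\notin\{SL_2(5),\ Sp_4(3),\ Sp_{12}(2)\}.$$
For all these $G$ the following also hold.

{\rm (i)} One can take $y=x$, unless $G\cong Sp_{2n}(q)$ with $n=1$ or $n$ even.

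{\rm (ii)} One can take $|y|=r$, unless $G\cong SL_2(17)$, or $G\cong Sp_{2n}(q)$
with $n$ even and $2n+1$ is the only primitive prime divisor of $q^{2n}-1$. In
those cases one can take $|y|=r^2$.}
\end{thm}

\begin{cor}\label{simple}
{\sl Every finite non-abelian simple group $S$ contains, for some prime $r$,
elements $x$ of order $r$ and $y$ of order $r$ or $r^2$ such that
$x^S\cdot y^S\supseteq S\setminus\{1\}$. One can take $|y|=r$, except possibly when
$S\cong PSp_{2n}(q)$ with $n$ even and $2n+1$ is the only primitive prime divisor
of $q^{2n}-1$.}
\end{cor}

The arithmetic condition in these statements holds for only finitely many pairs
$(n,q)$, by Stewart's bound for the largest prime factor of $\Phi_{2n}(q)$
\cite{Stw} and Siegel's theorem for fixed $n$. Apart from the three excluded groups,
the only quasisimple instance known to us is $Sp_4(7)$. In $SL_2(17)$ and $Sp_4(7)$ the
order $r^2$ cannot be avoided in Theorem \ref{main1}, and the symplectic exception
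in (i) is also necessary, for instance for $Sp_8(2)$; see \S\ref{proof}. We do not
know whether $r^2$ can be avoided in Corollary \ref{simple} by using non-regular
elements, nor whether one class always suffices there.

For most types we prove much more than Theorem \ref{main1}: the second class can be
arbitrary.

\begin{thm}\label{main2}
{\sl Let $L$ be a Levi subgroup of a parabolic subgroup of $G$, as in the following
table.
$$\begin{array}{l|l}
G & L\\ \hline
SL_n(q),\ n\geq2 & GL_{n-1}(q)\\
SU_n(q),\ n\geq5;\quad Spin^-_{2n}(q),\ n\geq4; & \text{in the stabilizer of a maximal}\\
Sp_{2n}(q),\ Spin_{2n+1}(q),\ n\geq3 & \text{totally singular subspace}\\
Spin^+_{2n}(q),\ n\geq4 & \text{type } A_{m-1},\ m\in\{n-1,n\}\text{ odd}\\
Spin^-_{2n}(q),\ n\geq4 & \text{type } \tw2D_{n-1}\\
E_6(q),\ \tw2E_6(q),\ E_7(q) & \text{type } D_5,\ \tw2D_4,\ E_6,\text{ respectively}
\end{array}$$
If $x\in L$ and $y\in G$ are regular semisimple in $G$, then
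$x^G\cdot y^G\supseteq G\setminus Z(G)$.}
\end{thm}

When both classes meet a Borel subgroup, this conclusion is due to Ellers and
Gordeev \cite{EG1}. The linear case, and the symplectic case with both classes
hyperbolic, are contained in theorems of Nielsen that extend work of Lev; see
\cite[\S2.3]{LWZ} for the statements. Squares of regular semisimple classes of
classical groups were shown in \cite{LTT} to contain all elements of sufficiently
large support. Thompson's conjecture was proved for large groups by Larsen and Tiep,
and its proof is completed in \cite{LWZ}, but the classes used there do not in
general have prime order. Whenever the element $x$ in Theorem \ref{main1}(i) is real,
as in types $F_4$, $E_7$, $E_8$ and $B_n$ with $q$ odd, we obtain Thompson's
conjecture for $G/Z(G)$ with a class of elements of prime order.

Theorem \ref{main2} is proved in \S2. The proof combines Gow's idea of counting
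modulo $p$ with the Steinberg character \cite{Gow} and the conjugation argument
behind Steinberg's cross-section (cf.\ \cite{HL}). In \S3 we treat types $B_n$ and
$C_n$ with $n$ even, by restricting characters to unipotent radicals in the manner
of Gluck \cite{Gl}. In \S4 we treat the remaining groups and prove Theorem
\ref{main1} and Corollary \ref{simple}. Orders of centralizers are taken from
\cite{LS} and the standard description of semisimple centralizers.

\section{Covering non-central elements via parabolic subgroups}

In this section $G$ is not a Suzuki or Ree group. Let $B$ be a Borel subgroup with
unipotent radical $U$, let $\Phi$ be the relative root system with base $\Pi$, and
let $W$ be its Weyl group. For $J\subseteq\Pi$ we have the standard parabolic
subgroup $P_J=U_JL_J$, the root system $\Phi_J$ and the Weyl group $W_J$. We use two
facts throughout the paper.

\smallskip
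(G) If $x,y\in G$ are regular semisimple, then $x^G\cdot y^G$ contains every
non-central semisimple element (Gow \cite{Gow}, in the form recorded in
\cite[\S2]{GT}).

(U) If $x\in L_J$ is regular semisimple in $G$, then $C_{U_J}(x)=1$, so
$xU_J=x^{U_J}$. The same holds for the opposite radical $U_J^-$.

\subsection{Bruhat cells}

\begin{lem}\label{cell}
{\sl {\rm (i)} If $y\in G$ is regular semisimple and $h\in G$ lies in no proper
standard parabolic subgroup, then $y^G$ meets $hU$.

{\rm (ii)} If $y\in L_J$ is regular semisimple and $h\in L_J$ lies in no proper
standard parabolic subgroup of $L_J$, then $y^{L_J}$ meets $h(B\cap L_J)$.}
\end{lem}

\begin{proof}
(i) Write $UhU=UnU$ with $n$ a lift of $w\in W$, and let $T_n$ be the corresponding
Hecke operator on $\overline\FF_p[G/U]$. With the appropriate convention, the trace of
$yT_n$ counts the cosets $aU$ with $a^{-1}ya\in UnU$. It suffices to show that this
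trace is nonzero.

In characteristic $p$ we have $T_nT_{n'}=T_{nn'}$ when lengths add, and
$T_{n_s}^2=-T_{n_s}\varepsilon_s$ for each simple reflection $s$
\cite[Chapter 6]{CE}. Here $\varepsilon_s$ is the average of the $T_t$ over the torus
of the rank one subgroup belonging to $s$. These tori generate $B/U$, as $\GC$ is
simply connected. Every simple reflection occurs in $w$, so
$T_n^M=\pm T_{n_0}\varepsilon$ for large $M$, where $n_0$ lifts the longest element
and $\varepsilon$ is the average over $B/U$. Up to sign, $T_{n_0}\varepsilon$ is an
idempotent whose image is the Steinberg module. Taking for $M$ a large power of $p$,
we get
$$\Tr(yT_n)^M=\Tr(y^MT_n^M)=\pm\St(y^M)=\pm1 .$$

(ii) Argue in the same way with $\overline\FF_p[L_J/(B\cap L_J)]$, where
$T_s^2=-T_s$.
\end{proof}

\begin{pro}\label{key}
{\sl Let $J=\Pi\setminus\{\al\}$ be connected, and let $\delta\in\Phi\setminus\Phi_J$
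be a root not orthogonal to $J$. Let $x\in L_J$ and $y\in G$ be regular semisimple
in $G$. Then $P_Js_\delta P_J\subseteq y^G\cdot x^{P_J}$.}
\end{pro}

\begin{proof}
Write $P=P_J$, $L=L_J$, $B_L=B\cap L$. After replacing $x$ by $x^{-1}$, our task is
to find, for $g\in Ps_\delta P$, an element $x'\in x^P$ with $gx'\in y^G$.

1) Conjugating by $W_J$, we may assume that $\delta>0$ and $(\delta,\beta)\leq0$ for
all $\beta\in J$. Then $s_\delta\Phi_J^+\subseteq\Phi^+$, and
$s_\delta\Phi_J^+\cap\Phi_J=\Phi_K^+$, where $K=J\cap\delta^\perp\neq J$. Fix
$\gamma\in J\setminus K$. Multiplying the simple reflections of $W_J$ in order of
increasing distance from $\gamma$, we get a Coxeter element $v$ of $W_J$ whose only
left descent is $s_\gamma$. Put $w=s_\delta v$. Then
$\ell(w)=\ell(s_\delta)+\ell(v)$ and $w^{-1}\Phi_J^+\subseteq\Phi^+$. Moreover $w$ is
a product of reflections in $|\Pi|$ linearly independent roots, so it fixes no
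nonzero vector. In particular it lies in no proper parabolic subgroup of $W$.

2) We claim that, for $h\in BwB$, every element of $hU$ is conjugate to an element
of $hU_J$. Conjugating by $U$, we may assume $h\in\dot wU$, with $\dot w$ a lift of
$w$. For $a\in U\cap L$ put $\phi(a)=\dot w^{-1}a\dot w\in U$. Then
$a\dot wua^{-1}=\dot w\phi(a)ua^{-1}$, and we obtain an action of $U\cap L$ on
$\dot wU/U_J$.

No $w$-orbit of roots is contained in $\Phi_J^+$, since its sum would be a nonzero
fixed vector. Hence the endomorphism of $U/U_J\cong U\cap L$ induced by $\phi$ is
nilpotent. So is its composite with any inner automorphism. The action is therefore
free, and so transitive. This proves the claim.

3) Conjugating by $P$, we may assume $g\in\dot s_\delta lU_J$ with $l\in L$. The
product of any Bruhat cell of $L$ with $B_LvB_L$ contains a cell indexed by an element
$\geq v$ in the Bruhat order. So there is $k\in B_LvB_L$ such that $l^{-1}k$ lies in
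no proper standard parabolic subgroup of $L$. By Lemma \ref{cell}(ii) there is
$x_1\in x^L\cap l^{-1}kB_L$, and then $gx_1\in BwB$. By Lemma \ref{cell}(i) and 2),
there is $u\in U_J$ with $gx_1u\in y^G$. By (U), $x'=x_1u$ lies in $x^P$.
\end{proof}

Results like the next one appear in \cite{EG2}.

\begin{lem}\label{place}
{\sl Let $g\in G\setminus Z(G)$. There is a nonempty $I\subseteq\Pi$ such that $g^G$
meets $BcB$ for every Coxeter element $c$ of $W_I$. If $|I|>1$, then $I$ can be
replaced by any $W$-conjugate subset of $\Pi$.}
\end{lem}

\begin{proof}
Suppose $g$ fixes a chamber of the building. Since $g$ also moves some chamber, it
fixes a chamber and moves an adjacent one. Then we can take $|I|=1$.

Otherwise choose $I$ minimal such that a conjugate of $g$ lies in $P_I$. Its image in
$L_I$ lies in no proper parabolic subgroup. By the Borel--Tits theorem this image
centralizes no non-trivial $p$-element, so it is regular semisimple, and Lemma
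\ref{cell}(ii) applies. The last assertion holds because the permutation character
of $G$ on $G/P_I$ depends only on the $W$-class of $I$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}
Let $g\notin Z(G)$. For $SL_2(q)$, conjugate $g$ out of $B$ and apply Lemma
\ref{cell}(i) to $gx^{-1}$, together with (U). In the other cases we choose an end
node $\al$ such that $L$ is conjugate into $L_J$, where $J=\Pi\setminus\{\al\}$. We
then show that $g$ is semisimple or that $g^G$ meets a double coset as in
Proposition \ref{key}.

\smallskip
1) Take $I$ as in Lemma \ref{place}. If $\al\in I$, then $g^G$ meets $P_Js_\al P_J$,
and we put $\delta=\al$. Otherwise let $\beta\in I$ be nearest to $\al$, and let
$\beta,\gamma_1,\ldots,\gamma_k=\al$ be the path joining them. Assume that
$$(*)\qquad\text{no element of $I\setminus\{\beta\}$ is adjacent to any $\gamma_i$.}$$
Put $\sigma=s_{\gamma_k}\cdots s_{\gamma_1}$ and $\delta=\sigma\beta\notin\Phi_J$, and
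take $c=s_\beta c'$ with $c'\in W_{I\setminus\{\beta\}}$. Then
$\sigma c\sigma^{-1}=s_\delta c'$ has length $\ell(c)+2k$. Hence $g^G$ meets
$Bs_\delta c'B\subseteq P_Js_\delta P_J$.

\smallskip
2) Condition $(*)$ is automatic if the diagram is a path. In the other cases we use
Bourbaki's numbering.

In type $D_n$, the subgroup $L$ is conjugate into $L_J$ for both $\al=\al_{n-1}$ and
$\al=\al_n$. Take $\al=\al_{n-1}$ if $\al_{n-1}\in I$, and $\al=\al_n$ otherwise. In
type $E_6$, take $\al=\al_1$ if $I$ meets $\{\al_1,\al_3,\al_4\}$ or $I=\{\al_2\}$,
and $\al=\al_6$ otherwise. In type $E_7$, take $\al=\al_7$. Here $(*)$ fails only for
$I=\{\al_2,\al_3\}$ and $I=\{\al_1,\al_2,\al_3\}$, which we replace by
$\{\al_5,\al_7\}$ and $\{\al_4,\al_5,\al_7\}$.

We postpone $SU_5(q)$ and the case where $L$ has type $\tw2D_{n-1}$ in
$Spin^-_{2n}(q)$. In all other cases no root is orthogonal to $J$, except in
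$\tw2E_6(q)$, where these roots are the highest short root and its negative. There
$\delta$ is either long or a combination of the two short simple roots. So
Proposition \ref{key} applies.

\smallskip
3) Let $G=Spin^-_{2n}(q)$ act on $(V,\sQ)$, with $P_J$ the stabilizer of a singular
point. By (G) we may assume that $g$ is not semisimple. It suffices to find $v$ such
that $\langle v,gv\rangle$ is a totally singular $2$-space, for then $g^G$ meets
$P_Js_\al P_J$. Suppose there is no such $v$.

Then $g$ is scalar on every invariant totally singular subspace. So a non-semisimple
primary component of $g$ belongs to an eigenvalue $\pm1$, and after a change of sign
to the eigenvalue $1$. Put $K=\Ker(g-1)$ and $I=(g-1)V=K^\perp$, and let $R$ be the
subspace of singular vectors in $K\cap I\neq0$. If $q$ is odd then $R=K\cap I$. If $q$
is even then $\dim I$, and hence $\dim(K\cap I)$, is even. So there is $0\neq e\in R$,
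and every eigenvector of $g$ is perpendicular to $e$.

Since $\sQ((g-1)v)=-(v,(g-1)v)$, our assumption says that $v$ is an eigenvector
whenever $v\neq0$ and both $v$ and $(g-1)v$ are singular. This has two consequences.
First, the singular vectors of $(g-1)^{-1}R$ lie in its proper subspace $K$.
Secondly, if $(v,e)\neq0$ then some $v+\xi e$ is singular, so $(g-1)v$ is not. Thus
the singular vectors of $I$ lie in its hyperplane $(g-1)e^\perp$.

If a quadratic space over $\FF_q$ is not spanned by its singular vectors, then these
lie in the radical and form a subspace of codimension at most $2$. Hence
$\dim K+\dim R\leq\dim R+2$ and $\dim I\leq\dim R+2$. So $\dim V\leq6$, a
contradiction.

\smallskip
4) Let $G=SU_5(q)$ or, for later use, $SU_4(q)$. Let $P_J$ be the stabilizer of a
totally isotropic $2$-space, and let $g$ be non-semisimple. Then $g$ has an isotropic
eigenvector $e$. If $g$ is not scalar on $e^\perp/\langle e\rangle$, it moves an
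isotropic point of that space, and $g^G$ meets $P_Js_\al P_J$.

Suppose that $g$ is scalar on $e^\perp/\langle e\rangle$ for every isotropic
eigenvector $e$. If $g$ had two distinct eigenvalues, it would be the orthogonal sum
of a Jordan block of size $2$ and a scalar. An isotropic vector in the second summand
would then contradict our assumption. So $g=zu$ with $z\in Z(G)$ and $u$ unipotent,
and the Jordan blocks of $u$ of size $>1$ are $J_2$, $J_2^2$ or $J_3$. Now choose $e$
in a non-degenerate summand $J_1^2$ or $J_2$ whose complement carries a non-trivial
block. This gives a contradiction unless $G=SU_4(q)$ and $u$ has type $J_3J_1$.
\qed

\begin{lem}\label{su4}
{\sl If $G=SU_4(q)$ and $x$ has order $\ppd(q,4)$, then
$x^G\cdot x^G\supseteq G\setminus Z(G)$.}
\end{lem}

\begin{proof}
We may assume $x\in SL_2(q^2)=[L_J,L_J]$, and $x$ is regular. By 4) above, it remains
to treat $g=zu$ with $u$ in the unique class of type $J_3J_1$. Take a hyperbolic basis
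$e_1,e_2,f_1,f_2$. Put $e=e_1+\bar bf_2$ and $v=e_2-bf_1+df_2$, where
$d+\bar d\neq0$. We can take
$$u:\ a\mapsto a+(a,e)v-(a,v)e-d(a,e)e.$$
The block of $g$ on $\langle e_1,e_2\rangle$ is triangular, with diagonal entries
$z(1+\bar b)$ and $z(1+b)$. Choose $1+b\notin\FF_q$ of norm $z^{-2}=\pm1$. Then
$g\in U_J^-lU_J$, where $l\in SL_2(q^2)$ is non-central and semisimple. Now apply (G)
to $l$, and then (U).
\end{proof}

\section{Types $B_n$ and $C_n$ with $2|n$}

\subsection{Generalities}\label{gen}
Let $T$ be a cyclic maximal torus of $G$, with relative Weyl group $W_T$. Let
$x,y\in T$ be regular, and suppose that every $\theta\in\Irr(T)$ with non-trivial
stabilizer in $W_T$ is trivial on $x$ and $y$. Write $\tc=\chi/\chi(1)$. Then
$g\in x^G\cdot y^G$ if and only if
$$\Sigma(g):=\sum_{\chi\in\Irr(G)}\chi(x)\chi(y)\tc(g^{-1})>0 .$$
By (G) we need only consider non-semisimple $g$, and $\St$ vanishes on these.

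By Deligne--Lusztig theory \cite{DM},
$\chi(x)=\sum_\theta\langle\chi,R_T^G\theta\rangle\theta(x)$. We call $\chi$
\emph{generic} if $\chi=\pm R_T^G\theta$ where $\theta$ has trivial stabilizer. Its
degree is then $\rho=|G|_{p'}/|T|$. For the other characters,
$c_\chi:=\chi(x)\chi(y)=\chi(x)^2$ is a non-negative integer. If $\Theta$ is the set
of all $\theta$ of a given order, and these have non-trivial stabilizer, then the
$c_\chi$ over the constituents of the $R_T^G\theta$, $\theta\in\Theta$, sum to
$|W_T||\Theta|$. Also $\sum_\chi|\chi(x)\chi(y)|\leq|T|$.

We use three estimates. First, let $c(g)\leq|C_G(g)|$ be $|G|$ divided by the length of
the orbit of $g$ under inner and diagonal automorphisms. If
$\mathcal Y\subseteq\Irr(G)$ is stable under these automorphisms, the part of $\Sigma$
coming from $\mathcal Y$ is constant on that orbit. Its absolute value at $g$ is
therefore at most
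\begin{equation}\label{CS}
 c(g)^{1/2}\Bigl(\sum_{\chi\in\mathcal Y}|\chi(x)\chi(y)|^2/\chi(1)^2\Bigr)^{1/2}.
\end{equation}

Secondly, for $A\leq G$ let $\pi_A(\chi)=|A|^{-1}\sum_{a\in A}\tc(a)$. If
$Ag\subseteq g^G$, then $\chi(g)$ is the trace of $g$ composed with the projection onto
the $A$-fixed vectors. Hence
\begin{equation}\label{coset}
 Ag\subseteq g^G\quad\Longrightarrow\quad|\tc(g)|\leq\pi_A(\chi).
\end{equation}

Thirdly, if $g\in P$ and $Q\lhd P$, then Clifford theory gives
\begin{equation}\label{cliff}
 |\tc(g)|\leq\pi_Q(\chi)+\max_O\frac1{|O|}\sum_{\lam\in O,\ \lam^g=\lam}
 \frac{|\hat\lam(g)|}{\lam(1)} .
\end{equation}
Here $O$ runs over the $P$-orbits on $\Irr(Q)\setminus\{1_Q\}$, and $\hat\lam$ extends
$\lam$ to $\langle Q,g\rangle$. If $Z\leq Z(Q)$ is normal in $P$ and $\lam$ vanishes off
$Z$, then $\lam(1)^2=|Q/Z|$ and $|\hat\lam(g)|^2\leq|C_{Q/Z}(g)|$.

\subsection{The characters}
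For the rest of \S3, $n$ is even, and $G$ is either $Sp_{2n}(q)$, or $Spin_{2n+1}(q)$
with $q$ odd and $n\geq4$. We assume
$$(n,q)\notin\{(2,2),(2,3),(6,2),(6,3),(10,2)\}.$$
Let $V$ be the natural module and $N=\dim V$. The \emph{support} of an element is the
codimension of its largest eigenspace on $V\otimes\overline\FF_q$. Let $|T|=q^n+1$, so
that $W_T$ is cyclic of order $2n$. Let $x,y\in T$ be non-trivial $r$-elements, where
$r=\ppd(q,2n)$. They are real and regular, and \S\ref{gen} applies.

For a singular vector $e\neq0$, let $Q_e$ be the unipotent radical of the stabilizer of
$\langle e\rangle$. It maps onto $V_e=e^\perp/\langle e\rangle$. The kernel $Z_e$ is a
group of transvections in the symplectic case, and is trivial otherwise. Put
$\pi(\chi)=\pi_{Q_e}(\chi)$, so that $\pi(\chi)\chi(1)$ is the degree of the
Harish-Chandra restriction of $\chi$. We write $\gb nk$ for the Gaussian binomial
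coefficient in $q^2$.

\begin{lem}\label{chars}
{\sl The constituents of $R_T^G\theta$ are as follows.

{\rm (a)} For $\theta=1$ they are $1_G$, $\St$ and characters $\chi_k^\pm$,
$1\leq k\leq n-1$, all with $c_\chi=1$. We have
$$\chi_k^\pm(1)=\frac{q^{k^2}}2\gb nk\frac{(q^k\pm1)(q^{n-k}\pm1)}{q^n+1},\qquad
\pi(\chi_k^+)+\pi(\chi_k^-)=2q^{-2k}\,\frac{q^n-q}{q^n-1},$$
and $\pi(\chi_1^-)=(q^{n-2}-1)/(q^n-1)$. Moreover $\tc_1^+(g)\geq-q^{-n}$ for all $g$.

{\rm (b)} For $\theta$ of order $2$ there are $n$ pairs of characters, all with
$c_\chi=1$. In $Sp_{2n}(q)$, the $k$-th pair, $0\leq k\leq n-1$, has degree
$\frac12(q^n-1)q^{k(k+1)}\gb{n-1}k$ and $\pi=q^{-2k}(q^{n-1}-1)/(q^n-1)$. The pair
with $k=0$ consists of Weil characters $\eta_1,\eta_2$, and
\begin{equation}\label{weil}
 |\tilde\eta_1(g)+\tilde\eta_2(g)|\leq\frac2{q^n-1}\sum q^{d/2},
\end{equation}
summed over those of the two numbers $d=\dim\Ker(g\pm1)$ that are even. In
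$Spin_{2n+1}(q)$ we have $\pi=0$, and the degrees are
$\frac12\psi(1)|G|_{p'}/|Sp_n(q^2)|_{p'}$, with $\psi$ as in {\rm (a)} for $Sp_n(q^2)$.

{\rm (c)} For any other $\theta$ we have $\pi=0$. The stabilizer of $\theta$ has odd
order $m$, and $\theta^{q^{n/m}+1}=1$. If $m=3$, the degrees are at least
$\rho/(1.1q^n)$.}
\end{lem}

\begin{proof}
The constituents of $R_T^G1$ for a Coxeter torus, and their degrees, are determined in
\cite{Lu}, and they have multiplicity $\pm1$. Within each Harish-Chandra series they
correspond to the exterior powers of the reflection representation. So $\chi_k^\pm$
restricts to $\chi_k^\pm+\chi_{k-1}^\pm$ in rank $n-1$, with the conventions
$\chi_0^+=1$, $\chi_{n-1}^+=\St$ and $\chi_0^-=\chi_{n-1}^-=0$ in that rank. This gives
the values of $\pi$ in (a).

Parts (b) and (c) follow by Jordan decomposition of characters. Let $s$ be the
semisimple element dual to $\theta$. In (b), its connected centralizer has type
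$SO^-_{2n}(q)$, respectively $Sp_n(q^2)$, and has index $2$ in the centralizer. In (c),
it has type $GU_m(q^{n/m})$. For $m=3$ the degrees are thus at least
$\rho/((q^{n/3}+1)(q^{2n/3}-1))$, and $q^{n/3}\geq16$. In the cases where we claim
$\pi=0$, the element $s$ has no conjugate in the dual of the Levi subgroup in question.

The character $\chi_1^+$ occurs in the rank $3$ permutation character on singular
points. Its spherical function $\varphi$ is positive on perpendicular pairs of points
and equals $-q^{-n}$ on the other pairs. The bound follows because $\tc_1^+(g)$ is the
average of $\varphi(a,ga)$ over all singular points $a$.

Finally, let $\omega,\omega'$ be the two Weil characters of degree $q^n$. Then
$2(\eta_1+\eta_2)(g)=(\omega+\omega')(g)\pm(\omega+\omega')(-g)$. With
$d=\dim\Ker(g-1)$, we have $|\omega(g)|=q^{d/2}$ and $\omega'(g)=(-1)^d\omega(g)$ by
\cite{Th}. This gives \eqref{weil}.
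\end{proof}

Put $\delta=0$ if $G=Sp_{2n}(q)$ with $q$ odd, and $\delta=1/(q^{n-1}-1)$ otherwise.

\begin{lem}\label{radical}
{\sl Let $\chi\in\Irr(G)$ and $u\in Q_e\setminus Z_e$. Then
$\tc(u)\leq\pi(\chi)+\delta$, and $\tc(u)\geq\pi(\chi)-\delta$ if $\delta\neq0$.
Consequently, if the image of $A\leq Q_e$ in $V_e$ has order at least $q^a$, then
$$\pi_A(\chi)\leq\pi(\chi)+\delta+q^{-a}.$$}
\end{lem}

\begin{proof}
If $\delta=0$, the non-linear characters of $Q_e$ vanish at $u$. The non-trivial linear
characters form one orbit, with negative average at $u$.

Otherwise $Q_e$ is an orthogonal space of dimension $2m+1$, where $m=n-1$. Its
non-trivial characters form three orbits, corresponding to the tangent, hyperbolic and
elliptic hyperplanes. The average of an orbit at $u$ is $(qt-1)/(q-1)$, where $t$ is
the proportion of hyperplanes of that kind containing $u$. Counting points, we find
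that these averages are $0$ or have absolute value
$$\frac1{q^{2m}-1},\qquad\frac1{q^m\pm1},\qquad\text{or}\qquad
\frac{\gcd(2,q-1)}{(q-1)(q^m\pm1)}.$$
All of them are at most $\delta$.
\end{proof}

\subsection{Elements of small support}
In $Sp(V)$, write $t_v(\xi)$ for the transvection $a\mapsto a+\xi(a,v)v$. The next lemma
is a finite field form of Levelt's construction of hypergeometric groups, cf.\
\cite{BH}. It holds for all $n\geq1$ and all $q$.

\begin{lem}\label{levelt}
{\sl Let $h,h'\in Sp_{2n}(q)$ be irreducible and let $\xi\in\FF_q^\times$. There is
$v\neq0$ such that $ht_v(\xi)$ is conjugate to $h'$ if and only if $h$ and $h'$ are not
conjugate.}
\end{lem}

\begin{proof}
Identify $V$ with $\FF_{q^{2n}}$, with $(a,b)=\Tr(\iota a\bar b)$, where $\bar b=b^{q^n}$
and $\bar\iota=-\iota$. Then $h$ is multiplication by a root $\zeta$ of its
characteristic polynomial $f$. The characteristic polynomial of $ht_v(\xi)$ takes the
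value $-\xi\iota\zeta f'(\zeta)v\bar v$ at $\zeta$. There are $q^n$ monic palindromic
polynomials of degree $2n$, each determined by its value at $\zeta$, and $v\bar v$
takes $q^n$ values. So each of them occurs, and $f$ occurs only for $v=0$. Irreducible
elements with the same characteristic polynomial are conjugate.
\end{proof}

A non-semisimple element of support $1$ exists only in $Sp_{2n}(q)$, and it is $\pm t$
for a transvection $t$. Applying Lemma \ref{levelt} to $\pm x^{-1}$ and $y$, we see that
these elements lie in $x^G\cdot y^G$ if $x$ and $y$ are not conjugate.

\begin{lem}\label{supp2}
{\sl If $n\geq4$, every non-semisimple $g\in G$ of support $2$ lies in
$x^G\cdot y^G$.}
\end{lem}

\begin{proof}
1) Let $G=Sp_{2n}(q)$ with $q$ odd. Then $g=z\,t_a(\xi)t_{a'}(\xi')$, with $z=\pm1$ and
$a,a'$ independent. By Witt's theorem, the class of $g$ is determined by $z$, $\xi$,
$\xi'$ and $(a,a')$. Choose an irreducible $h\in T$ conjugate to neither $zx^{-1}$ nor
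$y$. By Lemma \ref{levelt} there are $v,v'\neq0$ such that $ht_v(-\xi)$ is conjugate to
$zx^{-1}$ and $ht_{v'}(\xi')$ is conjugate to $y$. Hence
$z\,t_v(\xi)t_{v'}(\xi')\in x^G\cdot y^G$.

We may replace $v'$ by $\tau v'$ for any $\tau\in T$. By Weil's bound for Kloosterman
sums, $(v,\tau v')$ takes each value in $\FF_q$ for at least
$(q^n+1-2(q-1)q^{n/2})/q>2$ elements $\tau$. At most two $\tau$ satisfy
$\tau v'\in\langle v\rangle$, so $g$ is covered.

\smallskip
2) In the other cases $g=zu$, with $z\in Z(G)$ and $u\in Q_e\setminus Z_e$ for some $e$.
Also $|u^G|\geq q^{4n-4}$. Let $\Theta$ be the set of $\theta$ with non-trivial
stabilizer. Then $|\Theta|\leq2q^{n/3}$, and $|\Theta|=\gcd(2,q-1)$ if $n=4$ or $8$.
Among the non-generic characters with $c_\chi\neq0$, only unipotent ones have
$\pi\neq0$, and these are trivial on $Z(G)$. So Lemma \ref{radical} gives
$$\Sigma(g)\geq1+\sum_{k,\pm}\pi(\chi_k^\pm)-(2n|\Theta|-2)\delta-E,$$
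where $E$ bounds the generic part. The $\nu\leq|T|/2n$ generic characters all have the
same absolute value at $g$, and this is at most $(|C_G(g)|/\nu)^{1/2}$. Thus we can take
$$E=(|T|-2n|\Theta|)\,(|C_G(g)|/\nu)^{1/2}/\rho\ \leq\ (2n|T||C_G(g)|)^{1/2}/\rho .$$
If $(n,q)\neq(4,2)$, then $(2n|\Theta|-2)\delta<0.54$ and $E<0.35$, the extreme case
being $(4,3)$. If $(n,q)=(4,2)$, then $\nu=2$, $\rho=42525$ and
$|C_G(g)|\leq8847360$. Hence $\Sigma(g)>1+0.61-6/7-0.45>0$.
\end{proof}

\subsection{Character ratios}

\begin{pro}\label{ratio}
{\sl Let $n\geq4$, and let $g\in G$ be non-semisimple of support at least $3$. Then for
every $\chi\in\Irr(G)$,
$$|\tc(g)|\leq\pi(\chi)+\delta+\epsilon,\qquad\text{where }\ 
\epsilon=\begin{cases}q^{-2}+q^{-5},&n=4,\\ q^{3-n},&n\geq6.\end{cases}$$}
\end{pro}

\begin{proof}
Choose an irreducible polynomial $f$, of degree $d$, such that $g$ is not semisimple on
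its $f$-primary component.

\smallskip
1) Suppose $d\geq2$. That component contains a totally singular subspace $X$ of
dimension $d$ on which $g$ acts irreducibly. We apply \eqref{cliff} to the stabilizer
$P$ of $X$ and its unipotent radical $Q$. Put $V_0=X^\perp/X$, and let $Z$ be the
subgroup of $Q$ acting trivially on $X^\perp$. For $0\neq e\in X$, Lemma \ref{radical}
gives
$$\pi_Q(\chi)\leq\pi_{Q\cap Q_e}(\chi)\leq\pi(\chi)+\delta+q^{-(N-d-1)}.$$

Let $\lam\in\Irr(Q)$ be $g$-stable and non-trivial on $Z$. Its central character
corresponds to a nonzero $g$-invariant form on $X$, which is quadratic if $G$ is
symplectic and alternating otherwise. The associated bilinear form is non-degenerate,
since $X$ is irreducible. So $d$ is even and $\lam$ vanishes off $Z$. As
$|C_{Q/Z}(g)|\leq|V_0|$, we get
$$|\hat\lam(g)|/\lam(1)\leq|V_0|^{-(d-1)/2}\leq q^{-(d-1)(n-d)},$$
which is at most $q^{2-n}$ if $d<n$. If $d=n$, there are at most $q^{n/2}-1$ nonzero
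invariant forms, in orbits of length at least $|SL_n(q)|/|Sp_n(q)|$. The proportion of
$g$-stable characters in such an orbit is then at most $q^{1-n}$.

The characters of $Q/Z$ correspond to linear maps $\phi:X\to V_0$. The non-trivial
$g$-stable ones correspond to equivariant injections, and these exist only if
$d\leq n-2$. We claim that they form a proportion at most $q^{2-n}$ of any $P$-orbit.
If $d>n/2$, this holds because the class of $g|_X$ under $SL(X)$ has length at least
$q^{(d-1)^2}$. If $d\leq n/2$, fix $0\neq a\in X$. Equivariance requires
$\phi(ga)=g\phi(a)$. In $Sp(V_0)$ or $\Omega(V_0)$, the orbits of the stabilizer of
$\phi(a)$ on vectors outside $\langle\phi(a)\rangle$ have length at least
$q^{2(n-d)-2}\geq q^{n-2}$. This proves the claim.

So $|\tc(g)|-\pi(\chi)-\delta$ is at most $q^{2-n}+q^{-n-1}$ if $d\leq n-2$, at most
$q^{-n}$ if $d=n-1$, and at most $2q^{1-n}$ if $d=n$. Each of these is at most
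$\epsilon$.

\smallskip
2) Suppose $d=1$, with eigenvalue $\mu\neq\pm1$ and eigenvector $e$. Then $g$ has no
non-trivial fixed points on $Z_e$. Its fixed space on $Q_e/Z_e$ is the
$\mu^{-1}$-eigenspace of $g$ on $V_e$, of dimension at most $n-1$. The preimage $A$ of
$[Q_e/Z_e,g]$ satisfies $Ag\subseteq g^G$. Now use \eqref{coset} and Lemma
\ref{radical} with $a=n-1$.

\smallskip
3) We may now assume that the eigenvalue is $1$, since $g$ and $-g$ act in the same way
by conjugation. Put $K=\Ker(g-1)$, $I=(g-1)V=K^\perp$ and $R=K\cap I\neq0$. For singular
$v$ and $u\perp v$, let $\sigma_{v,u}\in Q_v$ be the Eichler transformation
$$a\mapsto a+(a,u)v+(a,v)u,\quad\text{respectively}\quad
a\mapsto a+(a,u)v-(a,v)u-\sQ(u)(a,v)v,$$
in the symplectic, respectively orthogonal, case. If $u$ is singular too, then
$\sigma_{v,u}=\sigma_{u,\pm v}$. Suppose $v\in K$, and in the symplectic case suppose
also that $(u,gu)=0$. Then
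\begin{equation}\label{eich}
 \sigma_{v,u}^{-1}\,g\,\sigma_{v,u}=\sigma_{v,(g-1)u}\,g .
\end{equation}

Assume that there is $0\neq e=(g-1)e'\in R$ with $(e,e')=0$. This is automatic in the
orthogonal case. If $e'\perp R$, then $e'\in K+I$, and we may assume $e'\in I$. Let
$M\supseteq R$ be a maximal totally singular subspace of $K$. Since $K/R$ is
non-degenerate of dimension $N-\dim I-\dim R$, we have $\dim(M+I)\geq n$.

Let $A\leq Q_e$ be generated by $[Q_e,g]$ and the $\sigma_{v,e}$ with
$v\in M\cap e'^\perp$. Using \eqref{eich} with $u=e'$ and then conjugating by $Q_e$, we
get $Ag\subseteq g^G$. Here $Q_e$ is abelian unless $G$ is symplectic and $q$ is odd,
and in that case $Z_e$ consists of the $\sigma_{v,e}$ with $v\in\langle e\rangle$. The
image of $A$ in $V_e$ is
$$\bigl((M\cap e'^\perp)+(I\cap e'^\perp)\bigr)/\langle e\rangle .$$
By the choice of $e'$, either $R\not\subseteq e'^\perp$ or $M\subseteq e'^\perp$. So this
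image has dimension at least $\dim(M+I)-2\geq n-2$. Hence
\begin{equation}\label{good}
 |\tc(g)|\leq\pi(\chi)+\delta+q^{2-n}.
\end{equation}
This argument did not use the hypothesis on the support.

\smallskip
4) It remains to treat $G=Sp_{2n}(q)$ when there is no $e'$ as in 3). Write
$V=V_1\perp V_2$, with $V_1$ the generalized $1$-eigenspace. Then $(g-1)^2=0$ on $V_1$,
and the quadratic form $(u,gu)$ is anisotropic on $V_1/K$. So $\dim V_1/K\leq2$, and
$V_2\neq0$ as the support is at least $3$. Put $\dim V_1=2m$ and $\dim V_2=2l$, and let
$M\subseteq K$ be a Lagrangian subspace of $V_1$.

If $m\leq2$, take $0\neq e\in K$. Then $g$ fixes at most $q^2$ vectors of $V_e$. For even
$q$, apply \eqref{coset} to $A=[Q_e,g]$. For odd $q$, apply \eqref{cliff} to $Q_e$. In
both cases we get \eqref{good}.

If $l=1$, the form $(u,gu)$ has a zero $u\notin K$, since $\dim V/K\geq3$. Then
$e=(g-1)u\notin K$. By \eqref{eich}, the group of all $\sigma_{v,e}$ with
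$v\in M\cap u^\perp$ again gives \eqref{good}.

Finally let $m\geq3$ and $l\geq2$, so that $n\geq6$. There is $Y\subseteq V_2$ of
dimension $\lfloor l/2\rfloor$ such that $Y+gY$ is totally isotropic. Indeed, a smaller
such $Y$ can be enlarged by a zero of $(u,gu)$ on $(Y+gY+g^{-1}Y)^\perp/Y$, where the
perpendicular space is taken in $V_2$ and the quotient has dimension at least $4$. The
$\sigma_{v,(g-1)u}$ with $v\in M$ and $u\in Y$ generate an abelian group
$A\cong M\otimes Y$, and $Ag\subseteq g^G$ by \eqref{eich}. If $l\leq3$, then $A$ lies in
some $Q_e$, and Lemma \ref{radical} applies with $a=m\geq n-3$. If $l\geq4$, then
$|A|\geq q^{n-2}$, and 3) applies to each non-trivial element of $A$. So
$\pi_A(\chi)\leq\pi(\chi)+\delta+2q^{2-n}\leq\pi(\chi)+\delta+\epsilon$.
\end{proof}

\begin{thm}\label{BC}
{\sl Keep the assumptions of this section. If $G$ is symplectic, assume also that $x$
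and $y$ are not conjugate. Then $x^G\cdot y^G\supseteq G\setminus Z(G)$.}
\end{thm}

\begin{proof}
Let $g$ be non-semisimple and not $\pm$ a transvection. For generic $\chi$ we have
$|\chi(y)|\leq2n$, so these characters contribute at most $4n^2|T|/\rho^2$ to the sum in
\eqref{CS}.

\smallskip
1) Let $n=2$, so $q\geq4$. We may assume $x,y\in SL_2(q^2)<G$. Lemma \ref{levelt} for
$SL_2(q^2)$ covers the elements $\pm J_2^2$, except for the short root elements when $q$
is even. These are covered by applying a graph automorphism to the case of
transvections.

Suppose $q$ is odd and $\pm g$ is the orthogonal sum of a transvection and $-1_2$. Then
$|C_G(g)|=2q^2(q^2-1)$, the generic characters vanish at $g$, and
$|\chi_1^\pm(g)|\leq(q+1)/2$ by \cite{Sr}. Using \eqref{weil}, and \eqref{CS} for the
remaining pair, we get $1-\Sigma(g)<0.42+0.11+0.17$.

For all other $g$ we have $|C_G(g)|\leq2\gcd(2,q-1)q^2$. The Weil characters contribute
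at most $4/(q^2-1)$, and \eqref{CS} bounds the rest by $0.54$.

\smallskip
From now on $n\geq4$. By Lemma \ref{supp2} we may assume that $g$ has support at least
$3$. The right side of \eqref{weil} is then at most $2(q^{n-2}+q)/(q^n-1)$.

\smallskip
2) Let $n=4$. We have $c(g)\leq q^{20}$, and $c(g)\leq q^{18}$ if $G=Sp_8(q)$ with $q$
odd. If $q=2$, then $c(g)\leq147456$ unless $g$ is an involution with $(v,gv)=0$ for all
$v$. In that case $g$, $x$ and $y$ have conjugates in $Sp_4(4)$, and we are done by 1).

We use Lemma \ref{chars} for $\chi_1^+$ and the Weil characters. We use Proposition
\ref{ratio} for $\chi_1^-$ and, if $q$ is odd, for the smallest pair in Lemma
\ref{chars}(b) other than the Weil characters. For all other characters we use
\eqref{CS}. When $q=2$ we use the fact that there are two generic characters, each with
$\chi(x)\chi(y)=-4$. The resulting contributions to $1-\Sigma(g)$ are bounded as follows.
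$$\begin{array}{l|cccc|c}
G&\chi_1^+&\text{Weil}&\text{Proposition \ref{ratio}}&\eqref{CS}&\text{total}\\ \hline
Sp_8(2)&0.063&&0.625&0.279&0.967\\
Sp_8(4)&0.004&&0.139&0.173&0.316\\
Sp_8(3)&0.013&0.300&0.518&0.107&0.938\\
Spin_9(3)&0.013&&0.562&0.341&0.916
\end{array}$$
In each of the three families these bounds decrease as $q$ grows.

\smallskip
3) Let $n\geq6$. Then $|g^G|\geq q^{6n-6}/4$; the smallest of these classes have support
$3$ and dimension $6n-6$. Hence $|C_G(g)|^{1/2}/\rho\leq2.5q^{3-5n/2}$. The characters
whose $\theta$ has stabilizer of order $1$ or $3$ therefore contribute at most
$$E_1=2.5\,q^{3-3n/2}\bigl(1.1+2.2n(q^{n/3}+1)\bigr),$$
where the second summand in the bracket is absent unless $3|n$.

Let $\Theta$ be the set of the remaining $\theta$. Then $|\Theta|\leq2q^{n/5}$, and
$|\Theta|=\gcd(2,q-1)$ for $n=6,8,12$. By Lemma \ref{chars} and Proposition \ref{ratio},
$1-\Sigma(g)\leq E_1+E_2+E_3$, where
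$$E_2=(2n|\Theta|-3)(q^{3-n}+\delta),\qquad
E_3=\frac1{q^n}+\frac1{q^2}+\frac2{q^4-q^2}+E_4 .$$
Here $E_4=2(q^{n-2}+q)/(q^n-1)+2/(q^3-q)$ if $G=Sp_{2n}(q)$ with $q$ odd, and $E_4=0$
otherwise.

For $(n,q)=(8,2)$ we get $E_1<0.01$, $E_2<0.51$ and $E_3<0.43$. For all other admissible
$(n,q)$ we get $E_1<0.14$, $E_2<0.25$ and $E_3<0.45$. So $\Sigma(g)>0$.
\end{proof}

\section{Other Lie-type groups}

\subsection{Exceptional groups}
In the next two lemmas we use \S\ref{gen} with $y=x$. The degrees of unipotent characters
are taken from \cite[\S13.9]{C}. We write $P=QL$ for the normalizer of a long root
subgroup $Z$, with unipotent radical $Q$.

\begin{lem}\label{f4}
{\sl If $G=F_4(q)$ and $x$ has order $r=\ppd(q,8)$, then $x^G\cdot x^G=G$.}
\end{lem}

\begin{proof}
The element $x$ is real and regular, and it lies in a subgroup $H=Spin_9(q)$. Here
$|T|=q^4+1$ and $|W_T|=8$. Let $g$ be non-semisimple.

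1) If $|C_G(g)|>q^{24}$, then $g$ is conjugate to a unipotent element of $H$ of support
at most $2$. Lemma \ref{supp2} covers these, except for the short root elements when $q$
is even. Those are covered by applying a graph automorphism to the case of long root
elements.

2) Let $|C_G(g)|\leq q^{24}$. The generic characters contribute at most
$|T|q^{12}/\rho<0.01$. There are seven non-trivial unipotent characters of degree prime
to $r$. One has degree $>q^{14}$, and the others have degree $>q^{20}/8$. For odd $q$
there are eight more non-generic characters, of degrees $(q^8+q^4+1)\psi(1)$ with $\psi$
as in Lemma \ref{chars}(a) for $H$. All of these have $c_\chi=1$. Let $\chi_0$ be the one
of degree $q^8+q^4+1$.

By \eqref{CS}, the non-trivial non-generic characters other than $\chi_0$ contribute at
most
$$q^{12}\bigl(q^{-28}+18q^{-30}+704q^{-40}\bigr)^{1/2},$$
where the middle term is absent for even $q$. This is less than $0.3$ for even $q$ and
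less than $0.2$ for odd $q$. It remains to show that $|\tc_0(g)|<0.75$ for odd $q$.

3) Suppose that $g$ normalizes no long root subgroup. Then the centralizer in $\GC$ of
its semisimple part has no $F$-stable simple factor containing long roots, so it has
dimension at most $12$. Thus $|\chi_0(g)|\leq(q+1)^2q^4<0.2\chi_0(1)$.

So we may assume $g\in P$. The group $Q$ has $q-1$ non-linear characters, each of degree
$q^7$, and $P$ permutes them transitively. By comparing degrees, each occurs exactly once
in $\chi_0$. So the linear constituents have total degree $q^7+q^4+1$. Now either
$g\in Q\setminus Z$, and the non-linear characters vanish at $g$, or
$|C_{Q/Z}(g)|\leq q^{13}$. Hence
$$|\chi_0(g)|\leq q^7+q^4+1+(q-1)q^{13/2}<0.73\chi_0(1).\qedhere$$
\end{proof}

\begin{lem}\label{e8}
{\sl If $G=E_8(q)$ and $x$ has order $r=\ppd(q,24)$, then $x^G\cdot x^G=G$.}
\end{lem}

\begin{proof}
Again $x$ is real and regular, $|T|=q^8-q^4+1$, and every $\theta\neq1$ has trivial
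stabilizer. Let $g$ be non-semisimple. As $|C_G(g)|<q^{190}$ and $\rho>q^{119}$, the
generic characters contribute at most $q^{-16}$. There remain $23$ non-trivial unipotent
characters, each with $c_\chi=1$. All but one of them have degree $>q^{68}/4$.

1) By \cite{Gl}, $|\tc(g)|\leq19/20$ for every $\chi\neq1_G$. So if
$|C_G(g)|\leq q^{114}$, then
$$1-\Sigma(g)\leq19/20+88q^{-11}+q^{-16}<1.$$
The other non-semisimple elements are unipotent of type $kA_1$ with $k\leq4$ or of type
$A_2$, or else $q$ is odd and they are conjugate to $st$, where $1\neq t\in Z$ and $s$ is
the involution in $Z(L)$.

2) The type $kA_1$ is a single $G$-class. It contains the elements $J_2^kJ_1^{9-2k}$ of
the subsystem subgroup of type $A_8$. There is a $(9-k)$-dimensional space of
$k\times(9-k)$ matrices whose nonzero members all have rank $k$. So $G$ has a subgroup
$A$ of order at least $q^5$ with $A\setminus\{1\}\subseteq g^G$. From $\pi_A(\chi)\geq0$
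we get $\tc(g)\geq-1/(q^5-1)\geq-1/31$.

3) Let $g$ have type $A_2$. Both $G$-classes of this type meet $Q\setminus Z$, so we may
assume $g\in Q\setminus Z$. As $|C_G(g)|=2q^{56}|E_6^\pm(q)|$, we have
$|g^P|\geq|Q|/5$. The non-linear characters of $Q$ vanish at $g$. A $P$-orbit $O$ of
non-trivial linear characters has length $>q^{27}$. The average of its members is
constant on $g^P$ and has norm $|O|^{-1/2}$. So this average is at most
$(5q^{-27})^{1/2}$ in absolute value at $g$, and $\mathrm{Re}\,\tc(g)\geq-3q^{-13}$.

4) Let $g=st$, and let $\chi$ be unipotent. The Harish-Chandra restriction of $\chi$ to
$L$ is a sum of unipotent characters, so $g$ acts trivially on the $Q$-fixed vectors.
Since $g$ acts as $-1$ on $Q/Z$, it fixes no non-trivial linear character of $Q$. For
non-linear $\lam$ we have $|\hat\lam(g)|/\lam(1)\leq q^{-28}$. So
$\mathrm{Re}\,\tc(g)\geq-q^{-28}$.

In 2)--4) we conclude that $\Sigma(g)\geq1-23/31-q^{-16}>0$.
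\end{proof}

\subsection{Proof of Theorem \ref{main1}}\label{proof}

\subsubsection{Groups covered by Theorem \ref{main2}}
In each case below, $L$ contains an element $x$ of order $r$ that is regular semisimple
in $G$, and we take $y=x$.
$$\begin{array}{l|l}
G&r\\ \hline
SL_n(q),\ n\geq4,\ (n,q)\neq(7,2)&\ppd(q,n-1)\\
SU_{2k}(q),\ SU_{2k+1}(q),\ k\geq2&\ppd(q,k)\ (k\text{ odd}),\ \ \ppd(q,2k)\ (k\text{ even})\\
Sp_{2n}(q),\ Spin_{2n+1}(q),\ Spin^+_{2n}(q),\ n\geq3\text{ odd}&\ppd(q,n)\\
Spin^\pm_{2n}(q),\ n\geq4\text{ even}&\ppd(q,n-1)\\
Spin^-_{2n}(q),\ n\geq5\text{ odd}&\ppd(q,2n-2)\\
E_6(q),\ \tw2E_6(q);\quad E_7(q)&\ppd(q,8);\quad\ppd(q,9)\\
SL_7(2);\quad Sp_{12}(3),\ Spin_{13}(3);\quad Sp_{20}(2)&7;\quad13;\quad31
\end{array}$$
For $SU_4(q)$ we use Lemma \ref{su4}, and $Spin_6^+(q)=SL_4(q)$ belongs to the first row.
In the classical groups, regularity is read off from the eigenvalues. In the last row we
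take $x$ in $SL_3(q)\times SL_3(q)$, or in $SL_5(2)\times SL_5(2)$, with distinct
eigenvalues on the natural module of $G$. In the exceptional groups, regularity holds
because $8$ is a regular number for $E_6$ and $\tw2E_6$, and $9$ is one for $E_7$.

\subsubsection{The remaining non-symplectic groups}
For $Spin_{2n+1}(q)$ with $q$ odd and $n\geq4$ even, $(n,q)\neq(6,3)$, apply Theorem
\ref{BC} with $y=x$ of order $r$. For $F_4(q)$ and $E_8(q)$ apply Lemmas \ref{f4} and
\ref{e8}.

For $SL_3(q)$ and $SU_3(q)$, a regular semisimple $x$ of prime order with
$x^G\cdot x^G\supseteq G\setminus Z(G)$ is given in \cite[Lemmas 2.9, 2.10]{GT}. For
$\tw2B_2(q)$, $\tw2G_2(q)$, $G_2(q)$ and $\tw3D_4(q)$, such an element is provided by the
one-class theorems of \cite[\S7]{GM}, as noted in \cite[\S2.2.5]{GT}.

For $\tw2F_4(q)$ with $q>2$, we have $x^G\cdot x^G\supseteq G\setminus\{1\}$ when $x$
generates the cyclic torus $T$ of order $q^2+q+1+\sqrt{2q}(q+1)$
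\cite[Theorem 7.3]{GM}. All non-trivial elements of $T$ are real and regular. For
non-semisimple $g$, the generic characters take a common value at $g$, and
$\sum\chi(x)^2=|T|-|W_T|$ over them. So $\Sigma(g)$ does not depend on the choice of
$1\neq x\in T$, and by (G) we may take $x$ of prime order.

\subsubsection{The groups $Sp_{2n}(q)$ with $n=1$ or $n$ even}
Let $n=1$ and $q\neq5$. If $q-1$ has an odd prime divisor $r$, apply Theorem
\ref{main2}. Otherwise $q=9$ or $q$ is a Fermat prime. If $q\neq17$, then $q+1$ has a
prime divisor $r\geq5$, see \cite[Lemma 2.8]{GT}, and we take non-conjugate $x,y$ of
order $r$. If $q=17$, we take $|x|=3$ and $|y|=9$. Now apply (G) and Lemma
\ref{levelt}.

Let $n$ be even and $(n,q)\neq(2,3),(6,2)$; the cases $(6,3)$ and $(10,2)$ were treated
above. By Feit's theorem on large Zsigmondy primes \cite{F}, there is $r=\ppd(q,2n)$ such
that $r>2n+1$ or $r^2$ divides $q^n+1$. (For exponents divisible by $4$, the only
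exceptions to that theorem are $2^4-1$, $3^4-1$ and $2^{12}-1$.) If we can take
$r>2n+1$, then $T$ contains non-conjugate elements $x,y$ of order $r$. Otherwise we take
$|x|=r$ and $|y|=r^2$. Now apply Theorem \ref{BC}.

\subsubsection{The exceptions}
In $SL_2(5)$, $Sp_4(3)$ and $Sp_{12}(2)$, a regular semisimple element of prime order $r$
must have $r=3$, $5$ and $13$, respectively. In each case the non-trivial $r$-elements are
irreducible and form a single real class. By Lemma \ref{levelt}, the square of this class
contains no transvection. This completes the proof of Theorem \ref{main1}. \qed

\smallskip
The same argument shows that $|y|=r$ is impossible in $SL_2(17)$ and $Sp_4(7)$, and that
$y=x$ is impossible in $Sp_8(2)$.

\subsection{Proof of Corollary \ref{simple}}
For alternating and sporadic groups, $x^S\cdot(x^{-1})^S=S$ for some $x$ of prime order,
by \cite[Lemma 2.14]{GT}. The groups $PSL_2(17)$ and $\tw2F_4(2)'$ are treated in the
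proofs of \cite[Lemmas 2.8, 2.12]{GT}, with $y=x$ of order $3$ and $13$. Also
$PSL_2(5)\cong\mathsf A_5$ and $PSp_4(3)\cong SU_4(2)$. By Theorem \ref{main1}, only one
group remains.

\begin{lem}
{\sl If $G=Sp_{12}(2)$ and $x$ has order $31$, then $x^G\cdot x^G=G$.}
\end{lem}

\begin{proof}
The element $x$ is real. Let $1\neq g\in G$, $K=\Ker(g-1)$ and $I=(g-1)V$. By \cite{Dye},
$g$ preserves a quadratic form polarizing to the symplectic form. If $\dim I$ is even,
then $g$ lies in a subgroup $\Omega^\pm_{12}(2)$. This subgroup contains a conjugate of
$x$, which is regular semisimple in it and lies in a Levi subgroup of type $A_4$. So
Theorem \ref{main2} applies.

1) Let $\dim I$ be odd and $0\neq e\in K$. Write $g=ug_1$, with $u\in Q_e$ and
$g_1\in H=Sp(V_e)$. Suppose that $g_1=x_1y_1$, where $x_1,y_1\in H$ are conjugate to $x$.
Each of $x_1,y_1$ preserves a unique quadratic form on $V_e$. These forms correspond to
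the complements $[Q_e,x_1]$ and $[Q_e,y_1]$ to $Z_e$ in the abelian group $Q_e$. If the
two forms differ, then $x_1^{Q_e}\cdot y_1^{Q_e}=Q_eg_1$, and we are done.

If $\dim(g_1-1)V_e$ is odd, then such $x_1,y_1$ exist by Theorem \ref{main2}, and their
forms differ. This dimension equals $\dim I$ if $e\notin I$, and $\dim I-2$ if
$e=(g-1)e'$ with $(e,e')=0$. If $K\subseteq I$ and $\dim K\geq3$, we can choose $e$ of the
second kind. So we may assume that $\dim K=1$ and $(e,e')\neq0$. Then $g_1$ fixes no
nonzero vector of $V_e$, and it preserves a unique quadratic form $\sQ$.

2) We claim that some Lagrangian $\Lambda\subseteq V_e$, not totally singular for $\sQ$,
satisfies $\dim\Lambda/(\Lambda\cap g_1\Lambda)\in\{1,2\}$. If $g_1$ fixes no Lagrangian,
Lemma \ref{place} gives a $\Lambda$ for which this dimension is $1$. It is not totally
singular, because $g_1\in\Omega(\sQ)$. Otherwise, note that every $g_1$-invariant
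Lagrangian is totally singular. We then take a Lagrangian $\Lambda$ that is not totally
singular and meets an invariant one in a hyperplane.

By Proposition \ref{key}, $g_1$ is a product of two conjugates of $x$ in $H$, one of which
stabilizes $\Lambda$. That factor is irreducible on $\Lambda$, so $\Lambda$ is totally
singular for its form, and this form is not $\sQ$. A form preserved by both factors would
be preserved by $g_1$. So the two forms differ, and 1) applies.
\end{proof}

\end{document}
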